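# Connectedness of Fano schemes of matrices of bounded rank via generic coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mokhtar proved that compression spaces determine the connected components of the Fano schemes of symmetric, alternating and rectangular matrices of bounded rank. We give a short proof that uses no fixed point theorem. It rests on one lemma of linear algebra and describes each connected component as an explicit open set. We also give short proofs of Mokhtar's results on lines, non-reduced components, smoothness and irreducibility in the symmetric case.

## 1. Introduction

### 1.1. Motivation

We work over an algebraically closed field $\mathbb K$. Throughout, $V$ is one of three spaces of matrices:

- the $m\times n$ matrices, with $2\le r\le m\le n$;
- the symmetric $n\times n$ matrices, with $3\le r\le n$ and $\operatorname{char}\mathbb K\ne2$;
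- the alternating $n\times n$ matrices, with $4\le r\le n$ and $r$ even.

In the first case $G=\mathrm{GL}(m)\times\mathrm{GL}(n)$ acts by row and column operations. In the other two we put $m=n$, and $G=\mathrm{GL}(n)$ acts by congruence. Let $X_k\subseteq\operatorname{Gr}(k+1,V)$ be the Fano scheme of $k$-planes on which the $r\times r$ minors vanish (Pfaffians, in the alternating case). A point of $X_k$ is a $(k+1)$-dimensional space of matrices of rank less than $r$.

No classification of these spaces is known. Nevertheless, Mokhtar [Mok23] found the connected components of $X_k$, answering a question of Chan and Ilten [CI15, Question 8.2]. The proof analyzes the subspaces fixed by a maximal unipotent subgroup and then applies the fixed point theorems of Borel and of Horrocks [Hor69]. Our purpose is to show that the component containing a space can be read off directly once the space is written in generic coordinates.

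### 1.2. Main results

Put $c=n-r+1$. Let $s_{\max}=r-1$ in the rectangular case and $s_{\max}=\lfloor (r-1)/2\rfloor$ otherwise.

**Definition 1.1.** A subspace $Q\subseteq V$ is a *compression space* if there are subspaces $W\subseteq\mathbb K^m$ and $U\subseteq\mathbb K^n$ with $\dim U+\dim W=m+c$ and $W^TQU=0$. For $0\le s\le s_{\max}$, the *standard $s$-compression space* consists of the matrices in $V$ whose $(i,j)$ entry vanishes whenever $i>s$ and $j\ge r-s$.

In the three cases, the projective dimension $\kappa(s)$ of the standard space is respectively
$$mn-(s+c)(m-s)-1,\qquad s(s+c)+\tbinom{r-s}2-1,\qquad s(s+c)+\tbinom{r-s-1}2-1 .$$
For $s<s'$, the two standard spaces meet in projective dimension
$$g(s,s')=\kappa(s')-(s+c)(s'-s).$$
Following [Mok23], let $\Gamma_k$ be the graph with a vertex $s$ whenever $k\le\kappa(s)$ and an edge $\{s,s'\}$ whenever $k\le g(s,s')$. The main theorem is the following.

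**Theorem 1.2** ([Mok23, Theorem 1.8 and §3]). *The compression spaces form a closed subset $\mathbf C_k$ of $X_k$, and the inclusion induces a bijection $\pi_0(\mathbf C_k)\to\pi_0(X_k)$. Both sets are in bijection with the set of connected components of $\Gamma_k$.*

**Corollary 1.3** ([Mok23, Corollary 1.9]). *Let $s_1<\dots<s_\ell$ be the vertices of $\Gamma_k$. Then $X_k$ is disconnected exactly when $\ell\ge2$ and $k$ exceeds at least two terms of the list*
$$g(s_1,s_2),\ \dots,\ g(s_{\ell-1},s_\ell),\ g(s_1,s_\ell).$$

The other results announced in the introduction of [Mok23] also have short proofs, which we include. Write $\mathbf C_k(s)$ for the set of $Q\in X_k$ that lie in a $G$-translate of the standard $s$-compression space.

**Theorem 1.4** ([Mok23, §1.2]). *In the symmetric case, suppose that $k\ge1$ and $X_k\neq\emptyset$.*

1. *The sets $\mathbf C_1(0),\dots,\mathbf C_1(s_{\max})$ are the distinct irreducible components of $X_1$. They have a common point, and $\dim\mathbf C_1(s)=nr+(s-1)(n-r)-5$. For $r=n$ this is the expected dimension $n^2-5$.*
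2. *If $\mathbf C_k(s)$ is an irreducible component, then $X_k$ is generically reduced along it exactly when $r=2s+1$.*
3. *$X_k$ is smooth exactly when $r$ is odd and $s_{\max}$ is the only vertex of $\Gamma_k$.*
4. *$X_k$ is irreducible exactly when $\Gamma_k$ has only one vertex.*

Since $\kappa$ is convex, a sole vertex must be $0$ or $s_{\max}$. These possibilities amount respectively to the inequalities used in [Mok23]:
$$\max\{\kappa(1),\kappa(s_{\max})\}<k\le\kappa(0),\qquad \max\{\kappa(0),\kappa(s_{\max}-1)\}<k\le\kappa(s_{\max}).$$

### 1.3. Related work and organization

Flanders [Fla62] bounded the dimension of a space of matrices of bounded rank. Meshulam [Mes85, Mes89] studied such spaces through the positions of their leading entries, and our argument is in that spirit. Lemma 2.1 is a variant of Galligo's theorem that generic initial ideals are Borel fixed, and its proof adapts the usual one [Eis95, Theorem 15.20].

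From [Mok23] we take the graph $\Gamma_k$, the idea of looking for a zero on the antidiagonal, the observations in §2.2, the use of convexity in Corollary 1.3, and the use of lines to detect reducibility. Testing smoothness at fixed points follows [CI15, Mok23]. For earlier work on Theorem 1.4(1), including pencils of the kind used in §4, see [Wat84, DDD20]. One direction of Theorem 1.4(4) is deduced in [Mok23] from the classification theorem of de Seguins Pazzis [dSP16], which we do not use.

Theorem 1.2 and Corollary 1.3 are proved in full in §§2–3. The four parts of Theorem 1.4 are proved in §§4–6.

## 2. Preliminaries

### 2.1. Cells

A *cell* is a matrix position $(i,j)$, where we require $i\le j$ in the symmetric case and $i<j$ in the alternating case. Cells are partially ordered componentwise. The entries $x_p$ at the cells $p$ are coordinates on $V$. For a set $I$ of cells, let $V_I$ be the subspace on which $x_p=0$ for all $p\notin I$. The *support* of a subspace $R$ is the set of cells $p$ with $x_p|_R\ne0$.

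For $0\le s\le s_{\max}$ put
$$a_s=(s+1,\,r-s),\qquad B_s=\{p: p\ge a_s\},\qquad \Lambda_s=\{p:p\notin B_s\}.$$
The $a_s$ are the cells on the antidiagonal of the leading $r\times r$ block, and $V_{\Lambda_s}$ is the standard $s$-compression space. Thus
$$\kappa(s)=|\Lambda_s|-1,\qquad g(s,s')=|\Lambda_s\cap\Lambda_{s'}|-1.$$

### 2.2. Compression spaces

The space $V_{\Lambda_s}$ is stable under the upper triangular subgroup of $G$, so its orbit is a projective variety. For $k\le\kappa(s)$, the set $\mathbf C_k(s)$ is the image of a Grassmann bundle over this orbit. It is therefore closed and irreducible.

Moreover $\mathbf C_k=\bigcup_s\mathbf C_k(s)$, so $\mathbf C_k$ is closed. For rectangular matrices this equality is a change of bases. In the other cases, first replace the pair $U,W$ of Definition 1.1 by $U\cap W\subseteq U+W$. This pair is still orthogonal with respect to $Q$ and has the same sum of dimensions. Its dimensions are thus $s+c$ and $n-s$ for some $0\le s\le s_{\max}$, and a basis adapted to it moves $Q$ into $V_{\Lambda_s}$.

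### 2.3. Generic coordinates

Call a subspace $Q\subseteq V$ *generic* if every set of coordinates has rank on $Q$ at least as large as on any $G$-translate of $Q$. Every subspace has a generic translate, since finitely many non-empty open subsets of $G$ always meet.

**Lemma 2.1.** *Let $Q$ be generic and let $B$ be an upward closed set of cells. Then every minimal cell of the support of $Q\cap V_B$ is a minimal cell of $B$.*

*Proof.* Suppose that $q$ is minimal in the support of $R=Q\cap V_B$ but not in $B$. Then $B$ contains a cell $p$ obtained from $q$ by lowering one index, say from $h+1$ to $h$.

Let $u_t\in G$ add $t$ times row $h+1$ to row $h$, and likewise for columns. In the rectangular case, perform only the operation that matches the lowered index. The cells $a$ whose coordinates are altered by $u_t$ form a chain containing $p$, and for them
$$x_a(u_tA)=x_a(A)+\varepsilon_a\,t\,x_{a^+}(A)+O(t^2).\tag{2.1}$$
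Here $a^+$ is the cell obtained from $a$ by raising the relevant index from $h$ to $h+1$. We have $\varepsilon_a=1$, except that $\varepsilon_{(h,h)}=2$ in the symmetric case. The map $a\mapsto a^+$ is strictly increasing, and $p^+=q$.

Choose $A\in R$ with $x_q(A)=1$. If a cell $a\notin B$ lies in the chain, then $a<p$. Hence $a^+<q$, and $x_{a^+}(A)=0$ by the minimality of $q$. Minimality also gives $x_p|_R=0$. Therefore
$$x_a(u_tA)=O(t^2)\ \text{ for all }a\notin B,\qquad x_p(u_tA)=\varepsilon_pt+O(t^2).$$

Choose cells $b_1,\dots,b_\rho\notin B$ whose coordinates form a basis of $(Q/R)^*$, and choose $A_1,\dots,A_\rho\in Q$ with $x_{b_i}(A_j)=\delta_{ij}$. Since $x_p|_R=0$, the coordinates $x_{b_1},\dots,x_{b_\rho},x_p$ have rank $\rho$ on $Q$. But the matrix of their values at $u_tA_1,\dots,u_tA_\rho,u_tA$ has determinant $\varepsilon_pt+O(t^2)$. So they have rank $\rho+1$ on $u_tQ$ for some $t$, which contradicts genericity. ∎

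## 3. Connectedness

For $Q\in X_k$ define
$$S(Q)=\{s:\ \text{some translate }Q'\text{ of }Q\text{ satisfies }Q'\cap V_{B_s}=0\}.$$
The condition says that the coordinates in $\Lambda_s$ have rank $k+1$ on $Q'$. Hence $S(Q)$ consists of vertices of $\Gamma_k$, and if $Q$ is generic it suffices to test $Q'=Q$.

**Proposition 3.1.** *For every $Q\in X_k$, the set $S(Q)$ is non-empty and lies in one connected component of $\Gamma_k$.*

*Proof.* We may assume that $Q$ is generic. Let $B=\bigcup_sB_s$. The leading $r\times r$ block of a matrix in $V_B$ is zero above its antidiagonal, so its determinant is, up to sign, a product of coordinates $x_{a_s}$. This product vanishes on the linear space $Q\cap V_B$, so one of its factors does. Fix $s$ such that $a_s$ is not in the support of $Q\cap V_B$.

The only minimal cell of $B_s$ is $a_s$. By Lemma 2.1, the support of $Q\cap V_{B_s}$ is empty, so $s\in S(Q)$.

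Let $s'$ be any other element of $S(Q)$. By Lemma 2.1, the support of $Q\cap V_{B_s\cup B_{s'}}$ has no minimal cell except possibly $a_{s'}$. Hence
$$Q\cap V_{B_s\cup B_{s'}}\subseteq Q\cap V_{B_{s'}}=0 .$$
It follows that $k+1\le|\Lambda_s\cap\Lambda_{s'}|$, so $s'$ is adjacent to $s$. ∎

*Proof of Theorem 1.2.* Closedness was shown in §2.2. For a connected component $\gamma$ of $\Gamma_k$, put
$$C_\gamma=\bigcup_{s\in\gamma}\mathbf C_k(s),\qquad O_\gamma=\{Q\in X_k: S(Q)\cap\gamma\ne\emptyset\}.$$
The set $C_\gamma$ is connected, because each $\mathbf C_k(s)$ is irreducible and those belonging to adjacent vertices meet. The sets $O_\gamma$ are open, and they partition $X_k$ by Proposition 3.1. Also $C_\gamma\subseteq O_\gamma$, because $V_{\Lambda_s}\cap V_{B_s}=0$. It remains to show that $O_\gamma$ is connected.

Let $Q\in O_\gamma$. Since $G$ is connected, we may replace $Q$ by a translate and assume that $Q\cap V_{B_s}=0$ for some $s\in\gamma$. Consider the one-parameter subgroup of $G$ that multiplies the rows $i>s$ by $t$ and the columns $j\ge r-s$ by $t$. In the symmetric and alternating cases it also performs the transposed operations.

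Every cell of $B_s$ has larger weight than every cell of $\Lambda_s$. Indeed, the weights are $2$ against at most $1$ in the rectangular case, and at least $3$ against at most $2$ otherwise. A non-zero element of $Q$ has a non-zero entry in $\Lambda_s$, so its part of lowest weight lies in $V_{\Lambda_s}$. These parts span the limit of $Q$ as $t\to0$. Thus $Q$ is joined to $\mathbf C_k(s)\subseteq C_\gamma$ by a connected subset of $X_k$, which must lie in the open and closed set $O_\gamma$. ∎

*Proof of Corollary 1.3.* The polynomial $g(s,s')$ is convex, since its quadratic part is $s^2-ss'+\alpha s'^2$ with $\alpha\in\{1,\frac32\}$. We also have
$$g(s,s')\le\min\{g(s'-1,s'),\ g(s,s+1)\}\qquad(s<s').\tag{3.1}$$
The first bound is the inequality $(s+c)(s'-s)\ge s'-1+c$. For the second, write $g(s,s')=\kappa(s)-|B_{s'}\setminus B_s|$. The set $B_{s'}\setminus B_s$ has $s'-s$ non-empty columns, the last of which has $s'-s-1$ fewer cells than $B_{s+1}\setminus B_s$. So $|B_{s'}\setminus B_s|\ge|B_{s+1}\setminus B_s|$.

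We claim that the ends of any edge $\{s,s'\}$, $s<s'$, are joined in $\Gamma_k$ by edges of the forms $\{j,j+1\}$ and $\{0,s_{\max}\}$. This is clear unless $g(i,i+1)<k$ for some $s\le i<s'$. In that case, the $j$ with $g(j,j+1)<k$ form an interval containing $i$. By (3.1) it contains neither $s$ nor $s'-1$. So edges $\{j,j+1\}$ join $s$ to $0$ and $s'$ to $s_{\max}$.

Now $(s,s')$ lies in the rectangle $[0,i]\times[i+1,s_{\max}]$, so $g\ge k$ at some corner of it. By (3.1), $g\le g(i,i+1)<k$ at every corner other than $(0,s_{\max})$. Hence $\{0,s_{\max}\}$ is an edge, and the claim follows.

Thus the components of $\Gamma_k$ are unchanged if we keep only its edges on the cycle $s_1,\dots,s_\ell,s_1$. A cycle becomes disconnected exactly when at least two of its edges are removed. For $\ell=2$ the one possible edge is counted twice, as in the statement. Now apply Theorem 1.2. ∎

## 4. Fano scheme of lines

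From here on, matrices are symmetric and $k\ge1$. An *$s$-flag* of $Q$ is a pair $U\subseteq W$ of dimensions $s+c$ and $n-s$ with $W^TQU=0$. Thus $Q\in\mathbf C_k(s)$ exactly when $Q$ has an $s$-flag. Put $e=r-2s-1$. In a basis adapted to the flag, each $A\in Q$ has the form
$$A=\begin{pmatrix}*&*&D\\ *&E&0\\ D^T&0&0\end{pmatrix},\tag{4.1}$$
with diagonal blocks of sizes $s$, $e$, $s+c$. If $D$ has rank $s$, then $\operatorname{rank}A=2s+\operatorname{rank}E$. Since $\ker D\subseteq\ker A$ and $\dim\ker D\ge c$, we also have
$$\operatorname{rank}A=r-1\ \Longrightarrow\ \ker A=\ker D\subseteq U.\tag{4.2}$$

**Lemma 4.1.** *There is a pencil $L_s\subseteq V_{\Lambda_s}$ that has exactly one $s$-flag and no $s'$-flag for $s'\ne s$.*

*Proof.* In (4.1), set the starred blocks to zero. Let $D$ have $z_0$ in the positions $(i,i)$, $z_1$ in the positions $(i,i+1)$, and zeros elsewhere. Let $E$ be diagonal, with pairwise non-proportional non-zero linear forms in $z_0,z_1$ on its diagonal.

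The kernel of $D$ is spanned by $(z_1^s,-z_0z_1^{s-1},\dots,\pm z_0^s,0,\dots,0)$ and the last $c-1$ basis vectors. So the kernels of the members of rank $r-1$ span $U$. The space orthogonal to $U$ with respect to $L_s$ is $W$.

By (4.2), any $s'$-flag $U'\subseteq W'$ therefore satisfies $U\subseteq U'\subseteq W'\subseteq W$. The subspaces $U'/U\subseteq W'/U$ of $W/U$ are orthogonal for $E$, and their dimensions are $s'-s$ and $e-(s'-s)$. Hence $\det E$ is divisible by the square of a determinant of size $s'-s$. As $\det E$ is squarefree, $s'=s$ and the flags coincide. ∎

The variety of flags has dimension $s(n-s)+e(s+c)$. For $k\le\kappa(s)$, the Grassmann bundle over it maps onto $\mathbf C_k(s)$, and the fiber over any $Q\supseteq L_s$ is a single point. Therefore
$$\dim\mathbf C_k(s)=s(n-s)+e(s+c)+(k+1)(\kappa(s)-k).\tag{4.3}$$

*Proof of Theorem 1.4(1).* By Kronecker's normal form [Gan59, Chapter XII], every pencil of matrices of rank less than $r$ is a compression space. So the closed irreducible sets $\mathbf C_1(s)$ cover $X_1$. By Lemma 4.1, none contains another. All contain $V_{\{(1,1),(1,2)\}}$, and (4.3) gives their dimensions. ∎

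## 5. Smoothness

### 5.1. Tangent vectors

Differentiating the minors shows that $\varphi\in\operatorname{Hom}(Q,V/Q)$ is tangent to $X_k$ exactly when the form $\varphi(A)$ vanishes on $\ker A$ for every $A\in Q$ of rank $r-1$. We also use a standard consequence of the Schur complement formula. Over $\mathbb K((t))$,
$$\operatorname{rank}\bigl(A+tN+O(t^2)\bigr)\ge\operatorname{rank}A+\operatorname{rank}(N|_{\ker A}),\tag{5.1}$$
where $N$ is restricted as a bilinear form.

**Proposition 5.1.** *If $r>2s+1$, then $X_k$ is singular at every point of $\mathbf C_k(s)$.*

*Proof.* It suffices to treat a general $Q\subseteq V_{\Lambda_s}$. The blocks $D$ and $E$ involve disjoint variables, so a general line meets the hypersurface $\det E=0$ at a point where $D$ has rank $s$. Thus $Q$ contains a non-zero $A$ for which $D$ has rank $s$ and $E$ has corank $d\ge1$. Then $\operatorname{rank}A=r-1-d$, and $\ker A\cap U=\ker D$ is non-zero of codimension $d$ in $\ker A$.

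We can therefore choose a form $N$ that vanishes on $U$ and has rank $d+1$ on $\ker A$. Choose a linear map $\varphi$ from $Q$ to the forms vanishing on $U$, with $\varphi(A)=N$. By (4.2) it defines a tangent vector. If $X_k$ were smooth at $Q$, this vector would extend to a $\mathbb K[[t]]$-point, giving a matrix $A+tN+O(t^2)$ of rank less than $r$. This contradicts (5.1). ∎

**Proposition 5.2.** *Let $r=2s+1$ and let $Q\subseteq V_{\Lambda_s}$ be a point of $X_k$. Suppose that the $s$ equations $D(A)u=0$ define an integral subscheme $Y\subseteq\mathbb P(Q)\times\mathbb P(U)$ of codimension $s$. Then $X_k$ is smooth at $Q$, and $\mathbf C_k(s)$ is the only component through $Q$.*

*Proof.* The projection $Y\to\mathbb P(Q)$ is onto, so its general fiber has dimension $c-1$. Thus $A$ has rank $r-1$ at a general point $(A,u)$ of $Y$. For a tangent vector $\varphi$, the form $u^T\varphi(A)u$ of bidegree $(1,2)$ therefore vanishes on $Y$. This form determines $\varphi$ modulo $\operatorname{Hom}(Q,V_{\Lambda_s}/Q)$.

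The Koszul resolution of $\mathcal I_Y(1,2)$ has terms $\mathcal O(1-j,2-j)^{\oplus\binom sj}$ for $1\le j\le s$. Those with $j\ge2$ have no cohomology, as one sees from the first factor when $j=2$ and from the second when $j\ge3$. Hence $h^0(\mathcal I_Y(1,2))=s\dim U=s(n-s)$. By (4.3), $\dim T_QX_k\le\dim\mathbf C_k(s)$, which proves both claims. ∎

*Proof of Theorem 1.4(2).* For general $Q$, the scheme $Y$ is a general linear section of a Segre variety and has dimension $k+c-1\ge1$. It is integral by Bertini's theorem. Since generic reducedness is equivalent to generic smoothness, the two propositions give the result. ∎

### 5.2. Smoothness

**Lemma 5.3.** *Suppose that $s$ is the only vertex of $\Gamma_k$. Then every non-empty closed $G$-stable subset of $X_k$ contains a point $V_\lambda$, where $\lambda\subseteq\Lambda_s$ is downward closed and contains $a_{s'}$ for all $s'\ne s$.*

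*Proof.* A connected solvable group acting on a non-empty projective variety has a fixed point [Bor91, Theorem 10.4]. Apply this to the upper triangular group. The cells have distinct torus weights, so the fixed point is some $V_\lambda$, and $\lambda$ is downward closed by (2.1). Some $a_{s'}$ is missing from $\lambda$, since $V_\lambda$ contains no matrix of rank $r$. For any such $s'$ we have $\lambda\subseteq\Lambda_{s'}$, so $s'$ is a vertex and $s'=s$. ∎

*Proof of Theorem 1.4(3).* Necessity follows from Proposition 5.1. Conversely, suppose that $r=2s+1$ and that $s$ is the only vertex. We check that Proposition 5.2 applies to each $V_\lambda$ of Lemma 5.3.

The non-zero entries of $D$ are distinct variables, and they include the first $s+2-i$ entries of row $i$. Stratify $\mathbb P(U)$ by the position $l$ of the first non-zero coordinate of $u$. Over this stratum, the rows $i\le s+2-l$ of $D$ impose independent linear conditions on $A$. So the part of $Y$ with $l=1$ is a projective bundle of codimension $s$, and each part with $l\ge2$ has codimension at least $(l-1)+(s+2-l)=s+1$. Hence $Y$ is an irreducible, generically reduced complete intersection, and so it is integral.

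Applying Lemma 5.3 to the singular locus now shows that this locus is empty. Applying it to the irreducible components shows in addition that $X_k=\mathbf C_k(s)$. ∎

## 6. Irreducibility

For $Q\in X_k$, the $(r-1)\times(r-1)$ minors of $A\in Q$ form a symmetric matrix of rank at most one, whose entries are polynomials on $Q$. If this matrix is non-zero, unique factorization gives the classical expression
$$\textstyle\bigwedge^{r-1}A=f(A)\,v(A)\,v(A)^T.\tag{6.1}$$
Here $v$ is a vector of forms of some degree $d$, and $f$ is a form of degree $r-1-2d$.

*Proof of Theorem 1.4(4).* If $X_k$ is irreducible, then the pencils contained in its members form an irreducible set, which lies in a single $\mathbf C_1(s')$. This set contains $L_s$ for every vertex $s$. By Lemma 4.1, $s'$ is the only vertex.

Conversely, let $s\in\{0,s_{\max}\}$ be the only vertex. We show that $X_k=\mathbf C_k(s)$ as sets. The case $r=2s+1$ was settled in §5.2, so two cases remain.

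*Case $s=0$.* Let $Z$ be an irreducible component and take $V_\lambda\in Z$ as in Lemma 5.3. Let $M$ be the leading block of size $r-1$, and put $\delta=\det M$. Every cell $(i,j)$ of $M$ with $i+j\le r+1$ lies in $\lambda$.

The points $y\in\mathbb P^{r-2}$ whose first non-zero coordinate is in position $l\ge2$ form a set of dimension $r-1-l$. For each of them, the first $r+1-l$ equations of $My=0$ are independent on $V_\lambda$, as the variables in column $l$ show. So outside a subset of codimension two in $V_\lambda$, the matrix $M$ has no non-zero kernel vector with $y_1=0$. Such a vector exists wherever $\delta=\partial\delta/\partial x_{1,1}=0$. Hence $\delta$ is non-zero and squarefree on $V_\lambda$.

The same then holds on a general $Q\in Z$. By (6.1), $\delta=fv_1^2$, so $d=0$. The constant vector $v$ is the Plücker vector of the column space of every member of rank $r-1$. These members are dense in $Q$, so $Q\in\mathbf C_k(0)$. Thus $Z=\mathbf C_k(0)$.

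*Case $r=2s+2$.* Let $Q\in X_k$. We first find a hyperplane $H\subset Q$ whose members have rank at most $2s$. If all members of $Q$ do, any hyperplane will serve. Otherwise (6.1) applies, and it suffices to show $d=s$, for then $f$ is linear and we take $H=\ker f$.

Suppose that $d<s$, and now let $M$ be the leading $r\times r$ block. On a general translate of $Q$, (6.1) gives $\operatorname{adj}M=fww^T$ with $w\ne0$ of degree $d$, so $Mw=0$. The existence of a non-zero solution of degree $d$ is a closed condition. It therefore holds at a point $V_\lambda$ of the orbit closure, chosen as in Lemma 5.3.

There the last $s+1$ rows of $Mw=0$ give $w_1=\dots=w_s=0$. The first $s$ rows then read $\sum_{j>s}x_{i,j}w_j=0$, and their coefficients form disjoint sets of variables. We may take $w$ homogeneous in each set. Since $d<s$, it does not involve the variables of some row $i$, and so $w_j=0$ for $j\le r+1-i$. The first $i-1$ rows form a square system in the remaining entries of $w$. Its non-zero coefficients are distinct variables and include the whole antidiagonal, so it is non-singular. Thus $w=0$, a contradiction.

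So $H$ exists. Passing from $r$ to $r-1$ lowers every $\kappa(s')$, so $s$ is also the only vertex for the parameters $(r-1,k-1)$. By §5.2, the forms in $H$ vanish on a subspace $W$ of dimension $n-s$. In a suitable basis they have the shape $\left(\begin{smallmatrix}*&F\\F^T&0\end{smallmatrix}\right)$ with $F\colon W\to\mathbb K^s$. Among all forms of this shape, $H$ has codimension
$$\kappa(s)-k<\kappa(s)-\kappa(s-1)=n-s-4.$$

Take $N\in Q\setminus H$, and suppose that $N$ is non-degenerate on a two-dimensional subspace $\Pi\subseteq W$. The blocks $F$ of members of $H$ that kill $\Pi$ form a space of $s\times(n-s-2)$ matrices of codimension less than $n-s-4$. For $b\ge s$, a space of $s\times b$ matrices of rank less than $s$ has codimension at least $b$ [Fla62]. So one of these blocks has rank $s$. The corresponding $A\in H$ has rank $2s$ and kills $\Pi$. By (5.1), some $A+tN$ has rank at least $r$, which is impossible.

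Hence $N|_W$ has rank at most one. Any hyperplane $U$ of $W$ in its radical gives an $s$-flag $U\subseteq W$ of $Q$. ∎

## 7. Further questions

Mokhtar conjectures that in the symmetric case every non-empty $\mathbf C_k(s)$ is an irreducible component of $X_k$ [Mok23, §7]. We have not addressed this conjecture. Proposition 5.1 shows that for $r>2s+1$ it cannot be proved by finding a smooth point. Can the factorization (6.1) take the place of the tangent space for all $k\geq1$, as it does for large $k$ in §6?

## References

[Bor91] A. Borel, *Linear algebraic groups*, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

[CI15] M. Chan and N. Ilten, Fano schemes of determinants and permanents, *Algebra Number Theory* 9 (2015), 629–679.

[DDD20] F. De Terán, A. Dmytryshyn and F. M. Dopico, Generic symmetric matrix pencils with bounded rank, *J. Spectr. Theory* 10 (2020), 905–926.

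[dSP16] C. de Seguins Pazzis, Large spaces of symmetric or alternating matrices with bounded rank, *Linear Algebra Appl.* 508 (2016), 146–189.

[Eis95] D. Eisenbud, *Commutative algebra with a view toward algebraic geometry*, Graduate Texts in Mathematics 150, Springer, 1995.

[Fla62] H. Flanders, On spaces of linear transformations with bounded rank, *J. London Math. Soc.* 37 (1962), 10–16.

[Gan59] F. R. Gantmacher, *The theory of matrices*, Vol. 2, Chelsea, 1959.

[Hor69] G. Horrocks, Fixed point schemes of additive group actions, *Topology* 8 (1969), 233–242.

[Mes85] R. Meshulam, On the maximal rank in a subspace of matrices, *Quart. J. Math. Oxford* 36 (1985), 225–229.

[Mes89] R. Meshulam, On two extremal matrix problems, *Linear Algebra Appl.* 114/115 (1989), 261–271.

[Mok23] A. Mokhtar, Fano schemes of symmetric matrices of bounded rank, arXiv:2310.07025.

[Wat84] W. C. Waterhouse, The codimension of singular matrix pairs, *Linear Algebra Appl.* 57 (1984), 227–245.
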